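\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Im{\textup{Im}}
\def\Ker{\textup{Ker}}
\def\Coker{\textup{Coker}}
\def\Pic{\textup{Pic}}
\def\Spec{\textup{Spec\,}}

\begin{document}
\title{Pole assignability over B\'ezout domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elementary divisor domains, and more generally bcs rings, are pole assignable. We disprove the converse and determine the pole assignable B\'ezout domains. There are three main results: (1) a reachable pair $(A,B)$ over a B\'ezout domain is pole assignable iff the image of $B$ modulo its $2\times 2$ minors is a free module; (2) a B\'ezout domain $R$ is pole assignable iff the cokernels of the maps $U(R/Rac)\times U(R/Rbc)\to U(R/Rc)$, with $Ra+Rb=R$, are torsion-free, whereas it is known to be an elementary divisor domain iff they vanish; (3) there exists a pole assignable B\'ezout domain which is not an elementary divisor domain. We also show that compensators of order $1$ assign all poles over every Hermite ring, and we give a noetherian pole assignable domain which is not a bcs ring.
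\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative and unital. For a ring $R$ we write $U(R)$ for the group of units, $J(R)$ for the Jacobson radical and $\Pic(R)$ for the Picard group. A line bundle over $R$ is a finitely generated projective module of rank $1$. For positive integers $n$ and $m$, the set of $n\times m$ matrices over $R$ is $\mathbb M_{n\times m}(R)$, and $\mathbb M_n(R):=\mathbb M_{n\times n}(R)$. The column module of $B\in\mathbb M_{n\times m}(R)$ is $\Im(B)\subset R^n$. A vector or a matrix is unimodular if its entries generate the unit ideal, and $Um(R^n)$ is the set of unimodular vectors in $R^n$. An abelian group has no $n$-torsion if multiplication by $n$ is injective on it.

Four classes of rings will occur: (i) B\'ezout domains, in which finitely generated ideals are principal; (ii) Hermite rings in Kaplansky's sense, over which each row or column can be brought to the form $(g,0,\ldots,0)$ by an invertible matrix; (iii) elementary divisor domains (\textsl{EDD}s), over which each matrix has a Smith normal form; (iv) bcs rings, over which a finitely generated submodule $N$ of a finitely generated projective module $P$ contains a rank $1$ summand of $P$ as soon as $N\not\subset\mathfrak mP$ for all maximal ideals $\mathfrak m$. B\'ezout domains and their quotients are Hermite rings. If $\Pic(R)$ is trivial and $R$ is a bcs ring, then the image of each unimodular matrix contains a unimodular vector. A B\'ezout domain is a bcs ring iff it is an \textsl{EDD} (cf.\ \cite{kap}, Thm.\ 5.1).

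A pair $(A,B)\in\mathbb M_n(R)\times\mathbb M_{n\times m}(R)$ is \emph{reachable}, of dimension $n$, if the columns of $B,AB,\ldots,A^{n-1}B$ span $R^n$. Equivalently, no proper $A$-stable submodule of $R^n$ contains $\Im(B)$. The pair is \emph{pole assignable} if for each $(\lambda_1,\ldots,\lambda_n)\in R^n$ there exists $F\in\mathbb M_{m\times n}(R)$ such that $A+BF$ has characteristic polynomial $\prod_{i=1}^n(X-\lambda_i)$. The ring $R$ is pole assignable if all its reachable pairs are. Deciding which rings have this property is the pole shifting problem of the theory of linear systems over rings (see \cite{BSSV}).

For $(a,b)\in Um(R^2)$ and $c\in R$, C\u{a}lug\u{a}reanu, Pop and Vasiu consider in \cite{CPV}, Def.\ 1.5 the homomorphism
$$\upsilon_{a,b,c}:U(R/Rac)\times U(R/Rbc)\to U(R/Rc)$$
which multiplies the reductions of two units. The next theorem collects the earlier results closest to ours.

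\begin{theorem}\label{TH0}
The following properties hold.

\medskip\textbf{(1)} Each bcs ring, and in particular each \textsl{EDD}, is pole assignable.

\smallskip\textbf{(2)} If $\Pic(R)$ is trivial, then $R$ is pole assignable iff $\Im(B)$ contains a unimodular vector for each reachable pair $(A,B)$.

\smallskip\textbf{(3)} A B\'ezout domain is an \textsl{EDD} iff all the maps $\upsilon_{a,b,c}$ are surjective.
\end{theorem}

For part (1) see \cite{BNN}, \cite{HS} and \cite{VW}. Part (2) is \cite{BKU}, Thm.\ 3. Part (3) is contained in \cite{CPV}, Thm.\ 1.12, where earlier forms of it are credited to Shchedryk and Roitman.

To our knowledge, it has remained open since the 1980s whether part (1) has a converse: is a pole assignable ring a bcs ring, and is a pole assignable B\'ezout domain an \textsl{EDD}? The first B\'ezout domain which is not an \textsl{EDD} was found recently by H\"agg and M\"ortberg \cite{HM}. It does not decide these questions.

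\begin{example}\normalfont\label{EX1}
The domain of \cite{HM} is a $\mathbb Q$-algebra over which a matrix $B=\left[\begin{smallmatrix}1+x&y\\ y&1-x\end{smallmatrix}\right]$ has no Smith normal form. So $\Im(B)$ contains no unimodular vector. Let $b_1,b_2$ be the columns of $B$ and let $A:=\left[\begin{smallmatrix}0&-1\\ 1&0\end{smallmatrix}\right]$. As $\det[b_1\ Ab_1]+\det[b_2\ Ab_2]+2\det(B)=4$, the pair $(A,B)$ is reachable. By Theorem \ref{TH0}(2), this domain is not pole assignable.
\end{example}

We answer both questions in the negative. The idea, taken from \cite{CPV}, is to reduce a matrix modulo its minors and to measure the resulting line bundle by the cokernels of the maps $\upsilon_{a,b,c}$.

\begin{definition}\label{def1}
Let $B\in\mathbb M_{n\times m}(R)$ be unimodular. Let $I(B)$ be the ideal generated by its $2\times2$ minors (the zero ideal if there are none). We denote by $L(B)\subset\bigl(R/I(B)\bigr)^n$ the image of the reduction of $B$ modulo $I(B)$.
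\end{definition}

Locally on $\Spec R/I(B)$ some entry of $B$ is a unit, and its column spans the other columns. So $L(B)$ is a line bundle and a direct summand of $\bigl(R/I(B)\bigr)^n$. If $I(B)=R$, we regard it as free. If $(A,B)$ is reachable, then $B$ is unimodular, so $L(B)$ is defined.

The following criterion for a single pair is proved in Section \ref{S3}.

\begin{theorem}\label{TH1}
Let $(A,B)$ be a reachable pair of dimension $n$ over a ring $R$. Then the following properties hold.

\medskip\textbf{(1)} The line bundle $L(B)^{\otimes n}$ is free.

\smallskip\textbf{(2)} If $R$ is a Hermite ring and $L(B)$ is free, then $(A,B)$ is pole assignable.

\smallskip\textbf{(3)} If $R$ is a B\'ezout domain and $(A,B)$ is pole assignable, then $\Im(B)$ contains a unimodular vector and $L(B)$ is free.
\end{theorem}

If the image of a matrix contains a unimodular vector, then its line bundle is free. Hence part (2) has the following consequence.

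\begin{corollary}\label{C1}
Over a Hermite ring, dynamic compensators of order $1$ assign all poles: if $(A,B)$ is reachable, then $\bigl(\left[\begin{smallmatrix}A&0\\0&0\end{smallmatrix}\right],\left[\begin{smallmatrix}B&0\\0&1\end{smallmatrix}\right]\bigr)$ is a pole assignable pair of dimension one more.
\end{corollary}

In Section \ref{S4} we deduce the counterpart of Theorem \ref{TH0}(3) for pole assignability.

\begin{theorem}\label{TH2}
For a B\'ezout domain $R$ and an integer $n\ge2$ the following statements are equivalent.

\medskip\textbf{(1)} Each reachable pair of dimension $n$ over $R$ is pole assignable.

\smallskip\textbf{(2)} For each $d\in R$, the group $\Pic(R/Rd)$ has no $n$-torsion.

\smallskip\textbf{(3)} For all $(a,b)\in Um(R^2)$ and $c\in R$, the group $\Coker(\upsilon_{a,b,c})$ has no $n$-torsion.

\medskip
In particular, $R$ is pole assignable iff all the groups $\Coker(\upsilon_{a,b,c})$ are torsion-free.
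\end{theorem}

So whether statement (1) holds depends only on the primes dividing $n$. If each unimodular $2\times 2$ matrix over $R$ is equivalent to a symmetric one, then the groups $\Coker(\upsilon_{a,b,c})$ are killed by $2$ (see \cite{CPV}, Thm.\ 1.17(1)). With Theorems \ref{TH0}(3) and \ref{TH2} this gives a partial converse to Theorem \ref{TH0}(1).

\begin{corollary}\label{C2}
Let $R$ be a B\'ezout domain over which each unimodular $2\times2$ matrix is equivalent to a symmetric matrix. Then $R$ is an \textsl{EDD} iff all its reachable pairs of dimension $2$ are pole assignable.
\end{corollary}

The full converse fails. We prove this in Section \ref{S6}, after topological preparations in Section \ref{S5}.

\begin{theorem}\label{TH3}
There exists a countable pole assignable B\'ezout domain $R$ containing $\overline{\mathbb Q}[x,y,z]$ such that for
$$\mathcal M:=\left[\begin{array}{cc}x&y\\ z&1-x\end{array}\right]\in\mathbb M_2(R)$$
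the class of $L(\mathcal M)$ in $\Pic\bigl(R/R\det(\mathcal M)\bigr)$ has infinite order. In particular, $R$ is neither an \textsl{EDD} nor a bcs ring.
\end{theorem}

If the B\'ezout condition is dropped, there is a much smaller example, treated in Section \ref{S7}.

\begin{theorem}\label{TH4}
Let $k$ be a field of characteristic $0$ and let $f:=y^2-x^3\in k[x,y]$. The localization $R$ of $k[x,y]$ at the multiplicative set $1+fk[x,y]$ is a regular factorial domain of dimension $2$ which is pole assignable and is not a bcs ring.
\end{theorem}

Several ingredients come from earlier work. Line bundles over quotient rings, and torsion ones in particular, were used as obstructions to pole assignment by Tannenbaum \cite{tan} and by Vasconcelos and Weibel \cite{VW}. Theorem \ref{TH1}(1) and the implication $(1)\Rightarrow(2)$ of Theorem \ref{TH2} follow that line of thought; the new point is that over B\'ezout domains there is no further obstruction. The induction on the dimension in Section \ref{S3} is Eising's \cite{eis}, supplemented by a choice of basis which lets it continue. The plan of building a B\'ezout domain as a union of smooth algebras while preserving a topological obstruction is that of \cite{HM}. There the obstruction is the M\"obius bundle, which has order $2$. By Theorem \ref{TH2} we need one of infinite order, and it must survive pole assignment for all reachable pairs. We do not decide whether a B\'ezout domain must be an \textsl{EDD} if feedback can produce \emph{every} monic polynomial of degree $n$ for each reachable pair of dimension $n$.

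\section{Unimodular vectors over Hermite rings}\label{S2}

This section shows that, over a Hermite ring, only the locus where a matrix has rank $1$ can prevent its image from containing a unimodular vector. The first lemma plays the part that basic element theorems play for noetherian rings of dimension $1$.

\begin{lemma}\label{L1}
Let $R$ be a Hermite ring, $v\in R^n$ and $B\in\mathbb M_{n\times m}(R)$. Assume that $B$ has rank at least $2$ modulo each maximal ideal that contains all entries of $v$. Then $v+Bw\in Um(R^n)$ for some $w\in R^m$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=1$, the hypothesis says that $v$ is unimodular. Let $m\ge2$. After a change of basis of $R^n$ we have $v=(g,0,\ldots,0)^T$. After a change of basis of $R^m$, the first row of $B$ is $(h,0,\ldots,0)$. Write $B=[B_1\ b]$, where $b$ is the last column. The first entry of $b$ is $0$. So a maximal ideal $\mathfrak m$ that contains the entries of $v+b$ contains those of $v$ and those of $b$. Modulo such an $\mathfrak m$, the matrices $B_1$ and $B$ have the same rank, and this rank is at least $2$. The induction hypothesis applied to $(v+b,B_1)$ gives the lemma.
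\end{proof}

\begin{proposition}\label{P1}
Let $B$ be a unimodular matrix over a Hermite ring $R$. Then $\Im(B)$ contains a unimodular vector iff $L(B)$ is free.
\end{proposition}

\begin{proof}
A vector in a rank $1$ summand of a free module generates the summand iff it is unimodular. This gives the `only if' part, over any ring. For the `if' part, let $v\in\Im(B)$ reduce to a generator of $L(B)$. Then $v$ is unimodular modulo $I(B)$. So a maximal ideal that contains the entries of $v$ does not contain $I(B)$, and $B$ has rank at least $2$ modulo it. Now Lemma \ref{L1} applies.
\end{proof}

\begin{corollary}\label{C3}
Let $L$ and $L'$ be line bundles over a Hermite ring $S$. Then $L\oplus L'\cong S\oplus(L\otimes L')$. In particular, $L\oplus L^{-1}\cong S^2$ and $L^{\oplus n}\cong S^{n-1}\oplus L^{\otimes n}$.
\end{corollary}

\begin{proof}
The module $L\oplus L'$ is the image of an idempotent matrix which has rank $2$ modulo each maximal ideal. By Lemma \ref{L1} with $v=0$, this image contains a unimodular vector. So $L\oplus L'\cong S\oplus P$ with $P$ a line bundle. Second exterior powers give $P\cong L\otimes L'$.
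\end{proof}

\section{Proof of Theorem \ref{TH1}}\label{S3}

For part (1), let $S:=R/I(B)$. By reachability, the map
$$L(B)^{\oplus n}\to S^n,\qquad(l_0,\ldots,l_{n-1})\mapsto\sum_{i=0}^{n-1}A^il_i,$$
is onto. Both modules are projective of rank $n$, so it is an isomorphism. Taking $n$-th exterior powers we get $L(B)^{\otimes n}\cong S$.

For part (2), by Proposition \ref{P1} it suffices to prove the following assertion: \emph{a reachable pair $(A,B)$ over a Hermite ring is pole assignable if $\Im(B)$ contains a unimodular vector.} We use induction on $n$. If $n=1$, then $\Im(B)=R$ and the assertion is clear. Let $n\ge2$.

Call a basis $e_1,\ldots,e_n$ of $R^n$ adapted if $e_1\in\Im(B)$. Adapted bases exist, as over a Hermite ring each unimodular vector belongs to a basis. In an adapted basis we write
$$A=\left[\begin{array}{cc}\alpha&\beta\\ \gamma&A'\end{array}\right],\qquad B=\left[\begin{array}{c}b\\ B'\end{array}\right],$$
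with $\alpha\in R$, $\gamma\in R^{n-1}$ and $b$ a row. We call $(A',[\gamma\ B'])$ the derived pair. The module $\Im[\gamma\ B']$ is the image of $\Im(B)+RAe_1$ in $R^n/Re_1\cong R^{n-1}$. If an $A'$-stable submodule $V\subset R^{n-1}$ contains it, then $R\oplus V$ is $A$-stable and contains $\Im(B)$, so $V=R^{n-1}$. Thus the derived pair is reachable.

We show that for a suitable adapted basis, $\Im[\gamma\ B']$ contains a unimodular vector. If $n=2$, this follows from reachability. Let $n\ge3$ and start with any adapted basis. Let $\mathfrak m$ be a maximal ideal containing the entries of $\gamma$. Modulo $\mathfrak m$, the pair $(A',B')$ is reachable of dimension at least $2$. Hence $[A'B'\ B']$ has rank at least $2$ modulo $\mathfrak m$, as otherwise the image of $B'$ would be an $A'$-stable subspace of dimension at most $1$. By Lemma \ref{L1} there exist $y,y'\in\Im(B')$ such that
$$u:=\gamma+A'y+y'\in Um(R^{n-1}).$$
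As $e_1\in\Im(B)$, we have $\Im(B)=R\oplus\Im(B')$. So $v:=(1,y)^T$ lies in $\Im(B)$, and the basis $v,e_2,\ldots,e_n$ is adapted. As $Av=(\alpha+\beta y,\gamma+A'y)^T$, the vector $(0,u)^T$ lies in $\Im(B)+RAv$. Its image in $R^n/Rv$ has coordinates $u$ in the basis $e_2,\ldots,e_n$, so it is unimodular. We use this new adapted basis from now on.

Let $(\lambda_1,\ldots,\lambda_n)\in R^n$. By induction there exist a row $h$ and a matrix $F'$ such that $C:=A'+\gamma h+B'F'$ has characteristic polynomial $\prod_{i=2}^n(X-\lambda_i)$. Let $T:=\left[\begin{smallmatrix}1&h\\0&I_{n-1}\end{smallmatrix}\right]$. The last $n-1$ rows of
$$A_1:=T^{-1}\bigl(A+B[0\ F']\bigr)T$$
form the matrix $[\gamma\ C]$. Let $g\in R^m$ be such that $Bg=e_1$; then also $T^{-1}Bg=e_1$. For a row $\rho$, adding $T^{-1}Bg\rho$ to $A_1$ adds $\rho$ to its first row. We choose $\rho$ so that the first row becomes $(\lambda_1,0,\ldots,0)$. Then for $F:=[0\ F']+g\rho T^{-1}$ we have
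$$T^{-1}(A+BF)T=\left[\begin{array}{cc}\lambda_1&0\\ \gamma&C\end{array}\right],$$
which has the required characteristic polynomial. So part (2) holds.

For part (3), let $F$ be such that $A+BF$ has characteristic polynomial $X^n$. There is a nonzero row $\xi$ over $R$ with $\xi(A+BF)=0$. Dividing it by a generator of the ideal of its entries, we can assume that $\xi$ is unimodular. The pair $(A+BF,B)$ is reachable, so the row
$$\xi\,[B\ \ (A+BF)B\ \ \cdots\ \ (A+BF)^{n-1}B]=[\xi B\ \ 0\ \ \cdots\ \ 0]$$
is unimodular. Hence $\xi Bw=1$ for some $w\in R^m$. So $Bw$ is unimodular and $L(B)$ is free.

This proves Theorem \ref{TH1}.

\section{Proof of Theorem \ref{TH2}}\label{S4}

As $\Pic(R)$ is trivial, only nonzero $d$ matter in statement (2).

We prove $(2)\Rightarrow(1)$. For a reachable pair $(A,B)$ of dimension $n$, the ideal $I(B)$ is principal. So $L(B)$ is free by statement (2) and Theorem \ref{TH1}(1), and Theorem \ref{TH1}(2) applies.

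We prove $(1)\Rightarrow(2)$. Let $S:=R/Rd$ and let $L$ be a line bundle over $S$ with $L^{\otimes n}\cong S$. By Corollary \ref{C3} we can identify $S^n$ with $L^{\oplus n}$. Let $A\in\mathbb M_n(R)$ lift the shift $(l_1,\ldots,l_n)\mapsto(0,l_1,\ldots,l_{n-1})$. Let $B_1$ lift a matrix over $S$ whose image is the first copy of $L$, and let $B:=[B_1\ dI_n]$. The module $\sum_i\Im(A^iB)$ contains $dR^n$ and maps onto $S^n$, so $(A,B)$ is reachable. By statement (1) and Theorem \ref{TH1}(3), $\Im(B)$ contains a unimodular vector. Its reduction generates $L$, so $L$ is free.

We prove $(2)\Rightarrow(3)$. For $(a,b)\in Um(R^2)$ and $c\in R$ we have $Rac+Rbc=Rc$ and $Rac\cap Rbc=Rabc$. So $R/Rabc$ is the fiber product of $R/Rac$ and $R/Rbc$ over $R/Rc$. The Mayer--Vietoris sequence of units and Picard groups (see \cite{wei}, Ch.\ I, Thm.\ 3.10) gives
\begin{equation}\label{EQ1}
\Coker(\upsilon_{a,b,c})\cong\Ker\bigl(\Pic(R/Rabc)\to\Pic(R/Rac)\times\Pic(R/Rbc)\bigr).
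\end{equation}
Hence $\Coker(\upsilon_{a,b,c})$ embeds in $\Pic(R/Rabc)$ and has no $n$-torsion.

We prove $(3)\Rightarrow(2)$. Let $d\neq0$ and let $L$ be a line bundle over $S:=R/Rd$ with $L^{\otimes n}\cong S$. By Corollary \ref{C3}, $L$ is the image of an idempotent matrix in $\mathbb M_2(S)$, which has determinant $0$. We lift this matrix to $R$ and multiply it on the left by an invertible matrix to obtain
$$M=\left[\begin{array}{cc}p&u\\0&q\end{array}\right]\in\mathbb M_2(R).$$
Then $pq\in Rd$, and the image of $M$ modulo $Rd$ is a direct summand isomorphic to $L$. Let $Rf=Rp+Rd$ and $Rg=Rq+Rd$. Modulo $Rf$ the first column of $M$ vanishes, so $L/fL$ is cyclic and thus free. Modulo $Rg$ the second row vanishes, so the image of $M$ is the first coordinate axis and $L/gL$ is free.

Write $f=ac$ and $g=bc$ with $(a,b)\in Um(R^2)$. We have $d\in Rf\cap Rg=Rabc$. Also $fg\in Rpq+Rd=Rd$, so $(abc)^2=abfg\in Rd$. Hence the kernel of $S\to R/Rabc$ has square zero. The class of $L/abcL$ lies in the kernel in (\ref{EQ1}) and is killed by $n$. By statement (3), $L/abcL$ is free. A generator of it lifts to a generator of $L$ by Nakayama's lemma, so $L$ is free.

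The last sentence of the theorem follows, as reachable pairs of dimension $1$ are always pole assignable. This proves Theorem \ref{TH2}.

\section{On test varieties}\label{S5}

In this section and the next, varieties are quasi-projective over the countable field $\overline{\mathbb Q}\subset\mathbb C$. Topological terms refer to their complex points, and $H^i$ is singular cohomology with rational coefficients. For a closed subvariety $D\subset X$, the group $H^i(X,D)$ is also the cohomology of the sheaf $\mathcal F_D$ on $X(\mathbb C)$ obtained by extending by zero the constant sheaf $\mathbb Q$ on the complement of $D$. For the standard facts on sheaves used below, see \cite{ive}.

Let $X_0:=\Spec\overline{\mathbb Q}[x,y,z]$ and let $D_0\subset X_0$ be the surface $\det(\mathcal M)=0$. As $\mathcal M$ has trace $1$, the points of $D_0$ are the $2\times2$ idempotent matrices of rank $1$. Sending such a matrix to its image makes $D_0$ a bundle of affine lines over $\mathbb P^1$, and $L_0:=L(\mathcal M)$ is the pullback of the tautological bundle. Hence $D_0$ is connected and $c_1(L_0)\in H^2(D_0)$ is nonzero. As $X_0$ is contractible, we get $H^1(X_0,D_0)=0$ and
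$$\theta:=\partial c_1(L_0)\neq0\quad\text{in }H^3(X_0,D_0),$$
where $\partial$ is the connecting homomorphism.

\begin{definition}\label{def2}
A test variety is a smooth irreducible variety $X$ with a morphism $\phi:X\to X_0$ such that, for $D_X:=\phi^{-1}(D_0)$, the following two conditions hold.

\medskip\textbf{(T1)} We have $H^1(X,D_X)=0$.

\smallskip\textbf{(T2)} The class $\phi^*\theta\in H^3(X,D_X)$ is nonzero.
\end{definition}

So $X_0$ is a test variety. By naturality, $\phi^*\theta=\partial c_1(\phi^*L_0)$. Thus (T2) implies that $D_X$ is nonempty, hence that $H^0(X,D_X)=0$, and also that no positive power of $\phi^*L_0$ is trivial on $D_X$. For nonempty $D_X$, the long exact sequence of the pair shows that (T1) is equivalent to:

\medskip\textbf{(T1$'$)} The space $D_X$ is connected and $H^1(X)\to H^1(D_X)$ is injective.

\medskip
A variety over a test variety is always mapped to $X_0$ by composition. We first recall the transfer argument.

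\begin{lemma}\label{L2}
Let $X$ be a smooth irreducible variety, $D\subset X$ a closed subvariety and $f:Y\to X$ a morphism. Assume that some closed subvariety $\Sigma\subset Y$ is proper and surjective over $X$. Then $H^i(X,D)\to H^i\bigl(Y,f^{-1}(D)\bigr)$ is injective for all $i$.
\end{lemma}

\begin{proof}
Take the closure in $\Sigma$ of a closed point of its generic fiber over $X$, and resolve its singularities. We get a smooth irreducible variety $Z$ and a proper morphism $\pi:Z\to X$ which is generically finite of some degree $e\ge1$ and factors through $f$. It suffices to prove the lemma for $\pi$.

The spaces $Z(\mathbb C)$ and $X(\mathbb C)$ are oriented manifolds of the same dimension, so Verdier duality gives a trace map $R\pi_*\mathbb Q\to\mathbb Q$. The composite $\mathbb Q\to R\pi_*\mathbb Q\to\mathbb Q$ is a scalar, as $X(\mathbb C)$ is connected. Over an open set on which $\pi$ is a covering we see that this scalar is $e$. So $\mathbb Q\to R\pi_*\mathbb Q$ is split. Tensoring with $\mathcal F_D$ and using the projection formula, we find that $\mathcal F_D\to R\pi_*\pi^*\mathcal F_D$ is split. As $\pi^*\mathcal F_D=\mathcal F_{\pi^{-1}(D)}$, the lemma follows.
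\end{proof}

\begin{proposition}\label{P2}
Let $X$ be a test variety. Then $Y$ is a test variety if $\pi:Y\to X$ is any one of the following morphisms.

\medskip\textbf{(1)} A Zariski locally trivial bundle of affine spaces.

\smallskip\textbf{(2)} A torsor under $\mathbb G_m$.

\smallskip\textbf{(3)} The blow-up of a smooth, nowhere dense, closed subvariety.
\end{proposition}

\begin{proof}
In each case $Y$ is smooth and irreducible. In case (1) the fibers are contractible, so $H^i(X,D_X)\to H^i(Y,D_Y)$ is bijective for all $i$.

In case (2) we have the Gysin sequence
$$H^{i-2}(X,D_X)\to H^i(X,D_X)\to H^i(Y,D_Y)\to H^{i-1}(X,D_X).$$
As $H^0(X,D_X)=H^1(X,D_X)=0$, it gives (T1) for $i=1$ and (T2) for $i=3$.

In case (3), (T2) follows from Lemma \ref{L2}. The fibers of $\pi$ are projective spaces. For $\mathcal F:=\mathcal F_{D_X}$, proper base change therefore gives $\pi_*\pi^*\mathcal F=\mathcal F$ and $R^1\pi_*\pi^*\mathcal F=0$. By the Leray spectral sequence, $H^1(Y,D_Y)=H^1(X,D_X)=0$.
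\end{proof}

The next proposition is where reachability enters the construction.

\begin{proposition}\label{P3}
Let $X$ be an affine test variety and let $(A,B)$ be a reachable pair of dimension $n$ over $\mathcal O(X)$. We view the points of $\mathbb P^{n-1}$ as classes $[\xi]$ of nonzero rows. Then the open subvariety
$$Y:=\{(p,[\xi])\in X\times\mathbb P^{n-1}\mid\xi B(p)\neq0\}$$
maps onto $X$ and is a test variety.
\end{proposition}

\begin{proof}
Clearly $Y$ is smooth and irreducible. Let $\Sigma\subset X\times\mathbb P^{n-1}$ be the closed subvariety of the points $(p,[\xi])$ such that $\xi$ is a left eigenvector of $A(p)$. It is proper and surjective over $X$. If such a $\xi$ satisfied $\xi B(p)=0$, then we would have $\xi A(p)^iB(p)=0$ for all $i$, contrary to reachability. Thus $\Sigma\subset Y$. Hence $Y\to X$ is onto, and (T2) holds for $Y$ by Lemma \ref{L2}.

The matrix $B(p)$ is nonzero for all $p$. If it has rank $1$ for all $p$, then $Y\to X$ is a bundle of affine spaces and Proposition \ref{P2}(1) applies. So we can assume that $B$ has rank at least $2$ on a dense open subset of $X$, and we verify (T1$'$).

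Let $W$ be the complement of $Y$ in $X\times\mathbb P^{n-1}$. Its fibers over $X$ are linear subspaces, of codimension at least $1$ everywhere and at least $2$ over a dense open subset. So $W$ has codimension at least $2$, and
$$H^1(Y)=H^1(X\times\mathbb P^{n-1})=H^1(X).$$
As $D_Y$ is open in $D_X\times\mathbb P^{n-1}$, the projection $D_Y\to D_X$ is an open surjection. Its fibers are connected and so is $D_X$; hence $D_Y$ is connected.

Moreover, $H^1(D_X)\to H^1(D_Y)$ is injective. Indeed, a class in $H^1(D_X)$ is given by a principal covering with discrete group $\mathbb Q$. A section of its pullback to $D_Y$ is constant on the fibers of $D_Y\to D_X$, so it descends along this open surjection to a section over $D_X$. By (T1$'$) for $X$, the composite $H^1(Y)=H^1(X)\to H^1(D_X)\to H^1(D_Y)$ is therefore injective. So (T1$'$) holds for $Y$.
\end{proof}

\section{Proof of Theorem \ref{TH3}}\label{S6}

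We use two published results on varieties in characteristic $0$. By Hironaka's principalization theorem \cite{hir}, a nonzero ideal sheaf on a smooth irreducible variety generates an invertible ideal sheaf after finitely many blow-ups of smooth, nowhere dense, closed subvarieties. By Jouanolou's lemma (see \cite{jou}, Lem.\ 1.5), each quasi-projective variety is the base of a Zariski locally trivial bundle of affine spaces whose total space is affine.

A \emph{task} over a domain $S$ is either a nonzero pair $(a,b)\in S^2$ or a reachable pair $(A,B)$ over $S$. A domain $S'\supset S$ solves it if $S'a+S'b$ is principal in the first case, and if the image of $B$ over $S'$ contains a unimodular vector in the second. Each domain containing $S'$ then solves it too.

\begin{lemma}\label{L3}
For each affine test variety $X$ and each task over $\mathcal O(X)$, there exist an affine test variety $Z$ and a surjective morphism $Z\to X$ over $X_0$ such that $\mathcal O(Z)$ solves the task.
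\end{lemma}

\begin{proof}
Assume the task is $(a,b)$. Let $X'\to X$ be a sequence of blow-ups as above such that $a$ and $b$ generate an invertible ideal sheaf $\mathcal I$ on $X'$. Let $T\to X'$ be the $\mathbb G_m$-torsor of bases of $\mathcal I$. Let $Z\to T$ be a bundle of affine spaces with $Z$ affine. By Proposition \ref{P2}, $Z$ is a test variety, and it maps onto $X$. As $Z\to X'$ is flat, the ideal sheaf that $a$ and $b$ generate on $Z$ is the pullback of the line bundle $\mathcal I$, which is trivial. As $Z$ is affine, $a$ and $b$ generate a principal ideal of $\mathcal O(Z)$.

Assume the task is $(A,B)$, with $B$ of size $n\times m$. Let $Y$ be as in Proposition \ref{P3}, and let
\begin{align*}
T&:=\{(p,\xi)\in X\times\mathbb A^n\mid\xi B(p)\neq0\},\\
Z&:=\{(p,\xi,w)\in X\times\mathbb A^n\times\mathbb A^m\mid\xi B(p)w=1\}.
\end{align*}
Then $T\to Y$ is a $\mathbb G_m$-torsor and $Z\to T$ is a Zariski locally trivial bundle with fiber $\mathbb A^{m-1}$. By Propositions \ref{P3} and \ref{P2}, $Z$ is a test variety which maps onto $X$. It is affine, being closed in $X\times\mathbb A^{n+m}$. The identity $\xi Bw=1$ in $\mathcal O(Z)$ shows that $Bw$ is unimodular.
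\end{proof}

We now construct affine test varieties $X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$ with surjective transition maps, so that the domains $R_i:=\mathcal O(X_i)$ form an increasing chain. Each $R_i$ is countable, and once it is constructed we enumerate its tasks by the nonnegative integers. Fix an enumeration $(r_i,s_i)_{i\ge0}$ of all pairs of nonnegative integers such that $r_i\le i$. Given $X_i$, we view the $s_i$-th task of $R_{r_i}$ as a task over $R_i$, and we let $X_{i+1}$ be given by Lemma \ref{L3}. Let $R:=\bigcup_{i\ge0}R_i$. This is a countable domain which solves every task of every $R_i$.

Any two elements of $R$ lie in some $R_i$, so $R$ is a B\'ezout domain. A reachable pair $(A,B)$ over $R$ is defined and reachable over some $R_i$, because a right inverse of $[B\ AB\ \cdots\ A^{n-1}B]$ has finitely many entries. So $\Im(B)$ contains a unimodular vector, and $(A,B)$ is pole assignable by Proposition \ref{P1} and Theorem \ref{TH1}(2). Thus $R$ is pole assignable.

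Assume that $L(\mathcal M)^{\otimes e}$ is free over $R/R\det(\mathcal M)$ for some $e\ge1$. This ring is the direct limit of the rings $R_i/R_i\det(\mathcal M)$, and line bundles are finitely presented. So the pullback of $L_0^{\otimes e}$ to $D_{X_i}$ is trivial for some $i$. This contradicts (T2) for $X_i$. Hence $L(\mathcal M)$ has infinite order. By Proposition \ref{P1}, the image of the unimodular matrix $\mathcal M$ contains no unimodular vector. So $\mathcal M$ has no Smith normal form over $R$, and $R$ is not a bcs ring.

This proves Theorem \ref{TH3}.

\section{Proof of Theorem \ref{TH4}}\label{S7}

The ring $R$ is a localization of $k[x,y]$ in which the maximal ideal $(x,y)$ survives. So it is regular and factorial of dimension $2$, and $\Pic(R)$ is trivial. We have $f\in J(R)$, and
$$S:=R/Rf\cong k[t^2,t^3]\qquad\text{via }x\mapsto t^2,\ y\mapsto t^3.$$
The Mayer--Vietoris sequence for the conductor $t^2k[t]$ gives
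$$\Pic(S)\cong U\bigl(k[t]/(t^2)\bigr)/U(k)\cong(k,+),$$
which is torsion-free.

We show that $R$ is pole assignable. As $f\in J(R)$, a vector over $R$ is unimodular iff its reduction modulo $Rf$ is. So by Theorem \ref{TH0}(2) it suffices to show that, for each reachable pair $(A,B)$ over $S$, the module $\Im(B)$ contains a unimodular vector. If $I(B)=0$, then $\Im(B)=L(B)$ is a torsion line bundle over $S$ by Theorem \ref{TH1}(1). So it is free, and a generator of it is unimodular.

Assume $I(B)\neq0$. Let $v\in\Im(B)$ be nonzero and let $P$ be the finite set of maximal ideals of $S$ modulo which $v$ vanishes. As $B$ is unimodular, the Chinese remainder theorem gives $v'\in\Im(B)$ which is nonzero modulo each member of $P$. We can assume that $v$ and $v'$ are linearly independent: if they are not, we add to $v'$ a vector of $\Im(B)$ independent of $v$, multiplied by a nonzero element that lies in all members of $P$. Then the set $P'\supset P$ of maximal ideals modulo which $v$ and $v'$ are dependent is finite. Let $s\in S$ be congruent to $1$ modulo the members of $P$ and to $0$ modulo those of $P'\setminus P$. The vector $v+sv'\in\Im(B)$ is nonzero modulo each maximal ideal, so it is unimodular.

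We show that $R$ is not a bcs ring. The matrix
$$M:=\left[\begin{array}{cc}y-1&x-1\\ x^2+x+1&y+1\end{array}\right]\in\mathbb M_2(R)$$
has determinant $f$, and it is unimodular as $2\in U(R)$. Projection on the first coordinate identifies $L(M)$ with the ideal $(t^3-1,t^2-1)$ of $S$. A generator of this ideal would generate $(t-1)k[t]$, so it would be a nonzero scalar multiple of $t-1$, which is not in $S$. Hence $L(M)$ is not free and $\Im(M)$ contains no unimodular vector. As $\Pic(R)$ is trivial, $R$ is not a bcs ring.

This proves Theorem \ref{TH4}.

\end{document}
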